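\documentclass{amsart}
\usepackage{amsmath,amssymb,longtable,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{case}{Case}
\renewcommand{\thecase}{(\Roman{case})}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\cone{{\rm cone}}
\def\Cl{\operatorname{Cl}}
\def\step#1{\smallskip\noindent\emph{#1}}

\subjclass[2020]{14L30, 14M25}

\begin{document}
\title[Smooth $T$-varieties of complexity 1 with $\rho(X)=3$]
{Smooth projective varieties with a torus action of complexity~1 and Picard number~3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
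We describe, in every dimension, the smooth rational projective varieties of Picard number three with a torus action of complexity one. Such a variety is a split projective bundle over, or a blow-up of, a variety of Picard number two, or a complete intersection of trinomials in one of Batyrev's toric varieties, or a member of one of fourteen further families, which we specify by Cox rings and ample classes.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the classification of smooth projective varieties with a large torus action and small Picard number, without a bound on the dimension. The toric ones were determined by Kleinschmidt~\cite{Kl} in Picard number two and by Batyrev~\cite{Ba} in Picard number three. For torus actions of complexity one, where the general orbit has codimension one, Liendo and S\"u\ss~\cite{LiSu} settled Picard number one, and Fahrner, Hausen and Nicolussi~\cite[Thm.~1.1]{FHN} obtained the counterpart of Kleinschmidt's theorem. Later work in Picard number two covers general arrangement varieties of complexity two~\cite{HHW} and locally factorial Fano fourfolds~\cite{BaMa}. In Picard number three, there are results on Fano threefolds~\cite{Su} and on full intrinsic quadrics~\cite[Thm.~1.4]{FaHa}. Our aim is the counterpart of Batyrev's theorem in complexity one.

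The ground field $\KK$ is algebraically closed of characteristic zero. As in~\cite{FHN}, we specify a variety by its Cox ring and an ample class $u$. The Cox rings in question have the relations
$$
M_0+\lambda_iM_1+M_i, \qquad i=2,\ldots,r,
$$
with distinct $\lambda_i\in\KK^*$ and monomials $M_0,\ldots,M_r$ in disjoint sets of variables, where $r\ge 2$. Variables occurring in no monomial are \emph{free}. We impose two conditions.
\begin{itemize}
\item[(H)] The $M_i$ have a common degree $\mu\in\ZZ^3$, none of them is constant or a variable, and the greatest common divisors of their exponent vectors are pairwise coprime.
\item[(J)] Let three variables have $u$ in the interior of the cone over their degrees, and set them equal to one. Then some $M_i$ becomes constant, or at least $r-1$ of the $M_i$ become a variable.
\end{itemize}

The table below uses the vectors
$$
a_k=(0,k,1-k),\qquad a=a_1,\qquad c=a_0,\qquad b=(0,-1,1).
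$$
The letters $A_k,A,C,B,T_k$ stand for variables of degree $a_k,a,c,b,(1,k,*)$, where each $*$ is an arbitrary integer. \emph{Every occurrence of a letter denotes a new variable.} We write $Q(A)$ for $AA$ or $A^2$, and similarly for other letters. Further, $M$ is a monomial in variables of types $A,B,C$, and $F$ is one of $T_1T_1$, $T_1^2$, $T_1^2M$. The degree of $Z$ is dictated by~(H), and $S_w$ has degree $w-\deg(Z)$. Any number of free variables of the types in the third column may be present. Types without brackets must occur at least once, free or in a monomial. Unless stated otherwise, $u=(2,1,N)$ with $N\gg0$.

\begin{theorem}\label{thm:main}
Every smooth rational projective non-toric variety $X$ of Picard number three with a torus action of complexity one is isomorphic to one of the following.
\begin{enumerate}
\item[(a)] A bundle $\PP(L_1\oplus\ldots\oplus L_m)$, where $m\ge2$ and the $L_i$ are line bundles on a variety from~\cite[Thm.~1.1]{FHN}.
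\item[(b)] The blow-up of a variety from~\cite{Kl} or~\cite[Thm.~1.1]{FHN} along a smooth connected center of codimension at least two, invariant under a torus action of complexity one. In Cox coordinates, the center is cut out by free variables and one further variable or binomial.
\item[(c)] A variety with $\Cl(X)=\ZZ^3$ whose Cox ring and ample class satisfy {\rm(H)} and {\rm(J)} and are listed in the table.
\end{enumerate}
{\upshape\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{longtable}{cllp{3.7cm}}
No. & $M_0,\ldots,M_r$ & variables & specifications\\
\toprule
I & arbitrary & $(1,*,*),(0,1,*),(0,0,1)$ & each type at least twice, $u=(1,N,N^2)$\\
\midrule
II & arbitrary & $A,B,C,T_0,T_1$ & \\
\midrule
1 & $A_2C,\ Q(A),\ Q(A)$ & $B,T_0,T_1$ & \\
\midrule
2 & $AA_{-1},\ Q(C),\ Q(C)$ & $B,(1,0,0),(1,1,-1)$, & $u=(4,1,1)$\\
 & & $[(1,1,-2)]$ & \\
\midrule
3 & $T_kC^l,\ T_iM,\ T_jM$ & $B,T_0,[A],[T_1]$ & $k\ge2$, $l\ge 1$, $i,j\in\{0,1\}$, no $C$ in the $M$\\
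\midrule
4 & $T_0A_2,\ T_1AC^j,\ T_1A$ & $B,C,[A]$ & $j\in\{0,1\}$\\
\midrule
5 & $T_0A_2,\ T_1A,\ T_1A,\ T_2C$ & $B$ & \\
\midrule
6 & $T_0T_2,\ F,\ F$ & $A,B,C$ & \\
\midrule
7 & $T_0T_3,\ T_1^2A,\ T_1^2A$ & $A,B,C$ & \\
\midrule
8 & $T_0^2A_2,\ T_1T_1,\ F$ & $B,C,[A]$ & \\
\midrule
9 & $T_0^2A_2C,\ T_1T_1,\ Q(T_1)$ & $B,[c-t]$ & $c-t$ only if all $T_1$ have the same degree $t$\\
\midrule
10 & $T_1Z,\ M,\ M$ & $A,B,C,S_w,[S_{w'}]$ & $\mu=(0,k,*)$, $k\le2$; \newline $w=ka+b$ if $k\le1$, \newline $w=a$ if $k=2$; \newline $w'=a_k$ if $k\ge0$, \newline $w'=b$ if $k=-1$, \newline no $S_{w'}$ if $k\le-2$\\
\midrule
11 & $T_1Z,\ M,\ M$ & $A,B,C,S_{ka+b},[S_a]$ & $\mu=(0,k,1)$, $k\ge2$, \newline $S_a$ only if $k=2$, \newline $\deg T_1=(1,1,0)$, \newline $u=(2k,2k-1,2)$\\
\midrule
12 & $T_1Z,\ A_2C,\ Q(A)$ & $B,S_a,[S_{a_2}]$ & \\
\midrule
13 & $T_1ZB,\ AC,\ AC$ & $S_a,[S_{a_2}]$ & \\
\midrule
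14 & $T_1Z,\ AA_{-1},\ Q(C),\ Q(C)$ & $S_b$ & \\
\bottomrule
\end{longtable}
}
\noindent
Conversely, all of these are smooth rational projective varieties of Picard number three with a torus action of complexity one, and those in~{\rm(c)} are non-toric.
\end{theorem}

Nos.~I and~II are the smooth trinomial complete intersections in Batyrev's toric varieties. Condition~(J) is the Jacobian criterion, and the table turns it into an inspection of a few types of triples. In No.~I these are the triples with one variable of each type, and in No.~II they are
$$
T_0AC,\qquad T_0AB,\qquad T_0T_1C,\qquad T_1AB,\qquad T_1CB.
$$
In Nos.~1, 2, 5, 7, 9, 12, 13 and~14, condition~(J) holds automatically. In the other families we do not tabulate its solutions monomial by monomial. Also, in contrast to~\cite[Thm.~1.1]{FHN}, the families may overlap, and we do not single out their Fano members.

The proof starts from a non-negative linear form on $\Cl(X)$ that is minimal on $u$ in a suitable sense. This adapts Batyrev's argument for the existence of a primitive collection with sum zero~\cite[Prop.~3.2]{Ba}. In the kernel of the form we compute with determinants of pairs of degrees, as is done in~\cite{FHN}; see~\cite{BeHa,RoTe} for the Gale dual approach in the toric case. The main obstacle is that the ambient toric variety may be singular away from $X$. Lemma~\ref{lem:kappa} is the key to controlling this.

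The paper has three further sections. Section~\ref{sec:back} fixes the combinatorial language, Section~\ref{sec:struct} provides the structural lemmas, and Section~\ref{sec:proof} proves the theorem.

\section{Varieties with a torus action of complexity one}\label{sec:back}

Let $X$ be as in Theorem~\ref{thm:main}. Being smooth, projective and rational, it has $K:=\Cl(X)\cong\ZZ^3$. By~\cite{HaSu} and~\cite[Thm.~1.1]{HaHe}, its Cox ring has relations as in the introduction and satisfies~(H). We recover $X$ as the GIT quotient for an ample class $u$; see~\cite{ArDeHaLa} and~\cite[Sec.~2]{FHN}. We take $u$ rational and \emph{generic}, that is, outside the planes spanned by degrees of variables.

\begin{notation}
Let $E$ be the set of variables. In formulas, a variable stands for its degree. The variables of $M_i$ form the \emph{block} $E_i$. A variable is \emph{linear} if it is free or has exponent one, and \emph{single} if it forms a block on its own. The two variables of a block of size two are \emph{partners}.

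A subset $I\subseteq E$ is \emph{relevant} if $u\in\cone(I)$. A \emph{vertex} is a relevant triple containing no block. A block is \emph{good} at $I$ if exactly one of its variables is missing in $I$ and this variable is linear.
\end{notation}

\begin{proposition}\label{prop:crit}
Smoothness of $X$ is equivalent to the following conditions.
\begin{itemize}
\item[(V)] Every vertex is a basis of $K$.
\item[(J)] At every vertex, at least $r-1$ blocks are good.
\item[(G)] Every relevant set containing at least $r$ blocks generates $K$.
\end{itemize}
\end{proposition}

\begin{proof}
The supports of the points of the total coordinate space are the sets containing no block or at least $r$ blocks. A point of $X$ with support $I$ is smooth if and only if $I$ generates $K$ and at least $r-1$ monomials have non-zero gradient there; see~\cite[Rems.~2.11, 3.6]{FHN}. The gradient condition is automatic if $I$ contains $r$ blocks. If $I$ contains no block, it asks for $r-1$ good blocks. In that case $I$ contains a vertex, and both conditions pass from the vertex to $I$.
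\end{proof}

\begin{remark}\label{rem:facts}
We use the following facts freely.
\begin{enumerate}
\item The cone over $E$ is pointed, and $E\setminus\{e\}$ is relevant for every $e$.
\item There is a vertex, by~\cite[Cor.~3.5]{FHN}. Hence at least $r-1$ blocks contain a linear variable, and at most two variables are single.
\item Adding a variable to a relevant triple produces exactly one further relevant triple.
\item A \emph{wall} is the cone over a set of rank at most two that contains no block or at least $r$ blocks. Moving $u$ without meeting a wall does not change $X$.
\item We call $X$ \emph{ambiently smooth} if all relevant triples are bases for some generic ample $u$. Then the toric variety defined by the degrees and $u$ is smooth, projective and of Picard number three. Batyrev's classification~\cite[Thms.~4.3, 5.7, 6.6]{Ba}, in Gale dual form, says that the degrees and the relevant triples are those of No.~I or No.~II.
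\end{enumerate}
\end{remark}

\begin{construction}\label{con:layer}
Let $\lambda$ be a primitive integral form on $K$ and scale $u$ to $\lambda(u)=1$. Write $W$ for the kernel, $[\,,]$ for a determinant on $W$, and $V$ for the set of variables in $W$. For $\lambda(t)>0$ set $p_t:=u-t/\lambda(t)$. For $e,e'\in V$ we have
$$
\{t,e,e'\}\text{ relevant}\iff p_t\in\cone(e,e'),\qquad
\{t,t',e\}\text{ relevant}\iff e\in\cone(p_t,p_{t'}).
$$
We call $t$ \emph{inner} if $\lambda(t)=1$ and $p_t$ is an interior point of $\cone(V)$. Write $v<v'$, and say that $v$ is \emph{before} $v'$, if $[v,v']>0$. In such comparisons, $t$ stands for $p_t$. Changing the sign of $[\,,]$ is called \emph{reflection}. Three inner variables never form a relevant triple. For inner $t,t'$, condition~(V) gives
\begin{equation}\label{eq:det}
\begin{aligned}
e<t<e' &\ \Rightarrow\ [e,e']=1 &&\text{unless $\{t,e,e'\}$ contains a block},\\
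t<e<t' &\ \Rightarrow\ [t'-t,e]=1 &&\text{unless $\{t,t',e\}$ contains a block}.
\end{aligned}
\end{equation}
A set of inner variables splits $V$ into three parts: $V^-$ is before all of them, $V^+$ is after all of them, and $V^0$ is the rest.

Suppose that all pairs from $L\times R$ are positive bases of $W$ and that $L$ meets two rays. Then, in suitable coordinates, all of $R$ has degree $(0,1)$ and all of $L$ has first coordinate one. In particular, if $V^0\ne\emptyset$ and any two variables from different parts form a basis, then $V^-,V^0,V^+$ have the degrees $a=(1,0)$, $c=(1,1)$, $b=(0,1)$. We call this situation \emph{standard}.

Given $c\in V^0$, we write $\delta$ for $[\,\cdot\,,c]$ and its extensions to $K$. Below, $\lambda$ and $\delta$ become the first two coordinates of the table.
\end{construction}

\section{Structural constraints}\label{sec:struct}

\begin{definition}
Let $E'$ be $E$, or $E\setminus\{z\}$ with $z$ not free, and let $e\in E'$. The \emph{height} $h_{E'}(e)$ is the largest coefficient of $e$ in a representation of $u$ as a non-negative combination of $E'$. By duality, it is the minimum of $\lambda(u)$ over the forms $\lambda$ with $\lambda\ge0$ on $E'$ and $\lambda(e)=1$. As $u$ is generic, the \emph{minimizer} is unique. It is characterized by the relevance of $\{e\}\cup J$, where $J$ is its zero set in $E'$.

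For $E'=E$ we write $h(e)$, $\gamma_e$, $J_e$. A non-free linear variable $x$ is \emph{tight} if its block is contained in every relevant triple $\{x,f,f'\}$ with $f,f'\in J_x$.
\end{definition}

\begin{lemma}\label{lem:int}
The minimizer is integral if $e$ is free, if $e$ lies in the block of the omitted variable $z$, or if $E'=E$ and $e$ is linear and not tight.
\end{lemma}

\begin{proof}
If $J$ contains a block, then the minimizer vanishes on $\mu$. So $J$ contains all blocks lying in $E'$, and these are at least $r$. Otherwise, each of the assumptions provides a vertex in $\{e\}\cup J$. By~(G) or~(V), the set $\{e\}\cup J$ generates $K$.
\end{proof}

\begin{definition}
A \emph{contraction form} consists of a monomial $M_0=xzy^j$ with $j\ge0$ and an integral form $\kappa$ with $\kappa(x)=1$ and $\kappa(z)=-1$, which vanishes on all other non-free variables and is non-negative on the free ones. For $j=0$ there is no variable $y$. We apply Construction~\ref{con:layer} to $\kappa$ and set
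$$
S:=\{t\in E;\ \kappa(t)>0\},\qquad \bar t:=t+\kappa(t)z,\qquad \bar u:=u+z,\qquad \nu:=\bar x=\mu-jy.
$$
\end{definition}

\begin{lemma}\label{lem:kappa}
Let $x$ be tight. Then there is a contraction form $\kappa$ for $x$ with $\kappa(u)<h(x)$ such that $x$ is inner, and $S$ contains a free variable. If $j\ge1$, then $y$ is the only variable on one of the extremal rays of $\cone(V)$, and $p_x\in\cone(\nu,y)$.
\end{lemma}

\begin{proof}
The block of $x$ is $\{x,z\}$ or $\{x,z,y\}$, and in the second case $J_x=\{z,y\}$. Let $\kappa$ be the minimizer of $x$ on $E\setminus\{z\}$. It is integral by Lemma~\ref{lem:int}. Every representation of $u$ realizing $h(x)$ involves $z$. So $\kappa(u)<h(x)$, and therefore $\kappa(z)<0$.

In the second case, let $\kappa'$ be the minimizer on $E\setminus\{y\}$. If $\kappa(y)$ and $\kappa'(z)$ were both positive, both forms would be the minimizer of $x$ on $E\setminus\{z,y\}$, contradicting $\kappa(z)<0$. So we may assume $\kappa(y)=0$.

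Since $\kappa\ge0$ on the other blocks, we have $0\le\kappa(\mu)=1+l\kappa(z)$, where $l$ is the exponent of $z$. Hence $l=1$, $\kappa(z)=-1$ and $\kappa(\mu)=0$, and $\kappa$ vanishes on the other blocks. As $E\setminus\{x\}$ is relevant, $S\ne\{x\}$. The last assertions follow from $J_x=\{z,y\}$ and $u\in\cone(x,z,y)$.
\end{proof}

\begin{remark}\label{rem:ztriples}
For a contraction form, $\{t,z,e\}$ with $t\in S$, $e\in V$ is relevant if and only if $p_t\in\cone(\bar t,e)$. Its determinant is $\pm[\bar t,e]$. Assume that all of $S$ is inner. Then $\{t,t',z\}$ is relevant if and only if $\bar u$ lies between $\bar t$ and $\bar t'$, and its determinant is $\pm[\bar t,\bar t']$. Since $\bar u=p_t+\bar t$, the vectors $\bar u$ and $p_t$ lie on the same side of $\bar t$. So, for free $s\in S$ and non-single $e\in V$,
\begin{equation}\label{eq:bar}
\bar s<\bar u,\ s<e\ \Rightarrow\ [\bar s,e]=1,\qquad\qquad
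\bar u<\bar s,\ e<s\ \Rightarrow\ [e,\bar s]=1.
\end{equation}
\end{remark}

\begin{lemma}\label{lem:blowup}
Let $\kappa$ be a contraction form such that all of $S$ is inner and no non-single variable lies between two members of $S$. If fewer than $r$ variables are single, then $X$ is as in Theorem~\ref{thm:main}~(b).
\end{lemma}

\begin{proof}
Each extremal ray of $\cone(V)$ carries a non-single variable: if it carries a single one, then it carries all blocks in $V$. So the $p_t$ lie in one open cone $\Omega$ between consecutive rays of non-single variables. For each $t\in S$, the side of $\bar t$ containing $\bar u$ meets $\Omega$. Hence there is a generic $p\in\Omega$ lying on all these sides.

We claim that the segment from $u$ to $p$ meets no wall before $p$. By the choice of $p$, a point of it on a wall lies in $\cone(t,f)$ with $t\in S$ and $f$ single. The wall then contains $r$ blocks. Those in $V$ lie on the ray of $\mu$, inside $\Omega$, and so are single. Thus the wall contains $x$ and $z$. Then $\bar t$, $p_t$ and $\bar u$ are parallel at this point, which was excluded.

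So we may take $u$ close to $p$. A set $I$ is then relevant if and only if it meets $S$, and either $p\in\cone(I\cap V)$, or $z\in I$ and $p$ lies in the cone over the image of $I$ in $K/\ZZ z=W$. Let $X'$ be the GIT quotient for $p$ of the ring obtained by setting $z=1$. The substitution $t\mapsto tz$ for $t\in S$ defines a morphism $X\to X'$. It is an isomorphism outside the common zero set $Y\subseteq X'$ of $S$.

Let $I\subseteq V$ be the support of a point of $Y$, and let $s\in S$ be free. Then $I\cup\{s\}$ is the support of a smooth point of $X$ at which $M_0$ has vanishing gradient. So $I$ generates $W$, and the relations have full rank with respect to $V$. Hence $X'$ is smooth along $Y$, and $S$ is part of a system of local coordinates. By the description of the relevant sets, $X\to X'$ is the blow-up along $Y$. The exceptional divisor $z=0$ is prime, so $Y$ is connected and $\rho(X')=2$. For $j=0$, the variable $x$ equals a binomial on $X'$.
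\end{proof}

\begin{lemma}\label{lem:plane}
Let $V=V^-\cup V^0\cup V^+$ with non-empty parts $V^-<V^0<V^+$. Suppose that $V$ contains two or three blocks, and regard its other variables as free. Assume:
\begin{enumerate}
\item two variables from different parts form a basis, unless they include a block;
\item at every pair from $V^-\times V^+$ including no block, some block in $V$ is good;
\item $V^0$ contains non-single variables, each of them has a linear partner, and some $v\in W$ has $[v,c]=1$ for all these $c$;
\item if a block meets two parts, then the blocks in $V$ generate $W$.
\end{enumerate}
Then, up to reflection and choice of coordinates, one of the following holds.
\begin{itemize}
\item[(P)] The situation is standard.
\item[(N)] One monomial is $ac$ with $a=(1,0)$, $c=(1,2)$. The others are quadratic in variables of degree $(1,1)$.
\item[(F)] One monomial is $ac$ with $a=(1,0)$, $c=(1,3)$. The others have the form $c'^2b$ with $c'=(1,1)$, $b=(0,1)$, and $c,c'\in V^0$.
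\end{itemize}
In {\rm(N)} and {\rm(F)}, all free variables have degree $(0,1)$.
\end{lemma}

\begin{proof}
Suppose first that every non-single $c\in V^0$ has its partner $c'$ in $V^0$. Then $\mu=c+c'$, so all single variables lie in $V^0$. Both $c$ and $c'$ form bases with all of $V^-\cup V^+$. Hence all of $V^0$ has degree $\mu/2$. If~(P) fails, there is a monomial $a^ib^{i'}$ with $a\in V^-$, $b\in V^+$ and $[a,b]\ge2$. From $a+b=[a,b]c$ we get $i=i'=1$ and $a+b=2c$. Further variables in $V^-$ have degree $c-b$, and further ones in $V^+$ have degree $c-a$. These are opposite, so we may assume $V^-=\{a\}$. Then all other blocks lie in $V^0$, and we have~(N).

Now suppose, after reflection, that there is a monomial $c^la$ with $c\in V^0$, $a\in V^-$. Then $\mu<c$, so $[a,b]=[c,b]=1$ for all $b\in V^+$. If $l\ge2$, then~(ii) gives a monomial $b^it$ with $t$ linear. We have $t\notin V^+$ since $\mu<c$. Also $t\notin V^-$, since otherwise $[\mu,c]=1-i\le0$. So $t\in V^0$, and $i=1$ by~(iii). Reflecting again if necessary, we may thus assume $l=1$ and
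$$
a=(1,0),\qquad c=(1,k),\qquad b=(0,1)\ \text{ for all } b\in V^+,\qquad \mu=(2,k).
$$
A single variable has degree $(1,k/2)$.

Any further non-single $a'\in V^-$ has $[a',c]=1$, and we claim $a'=(1,k-1)$. This is clear if $[a',b]=1$. Otherwise $a'^ib^{i'}$ is a monomial. Then $i-i'=k$, so $i\ge2$, and $a'$ has first coordinate one after all.

Any further non-single $c'\in V^0$ has the form $(t,1)$. If its partner lies in $V^0$, then $t=1$ and $k=2$. If the partner lies in $V^-$, then $t=1$ and $k=1$. If it lies in $V^+$, then $(t,k)$ is $(1,3)$ or $(2,2)$. The latter would give $c+c'=(3,3)$, contradicting $[v,c+c']=2$. So $c'=(1,1)$.

For $k=1$ we obtain~(P). Let $k\ge2$. Then $a'$ and $c'$ cannot both occur. If $c'$ occurs, comparing degrees gives~(N) for $k=2$ and~(F) for $k=3$. If not, every other non-single block is $a'a''$, which forces $k=2$. If there is no such block, then~(iv) gives $\gcd(k,k/2)=1$, and again $k=2$. Free variables $a'$ are excluded by~(ii). So we have~(N).
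\end{proof}

\begin{construction}\label{con:gamma}
By Remark~\ref{rem:facts}~(ii) there is a linear variable, and by Lemma~\ref{lem:kappa} there is one which is not tight. Choose such a variable $e$ of least height and put
$$
\gamma:=\gamma_e,\qquad d:=\gamma(\mu).
$$
The form $\gamma$ is integral by Lemma~\ref{lem:int}. A \emph{top} is a variable $t$ with $\gamma(t)>0$. It satisfies $h(t)\le\gamma(u)/\gamma(t)$. By minimality, \emph{every linear top which is not tight is inner for $\gamma$}.
\end{construction}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We distinguish four cases according to Construction~\ref{con:gamma}. Where we arrive at a family of the table, the relevant triples found are those for the listed class $u$, unless stated otherwise. So $X$ is the listed variety.

\begin{case}
Some linear top $x$ is tight. This leads to~{\rm(b)} and Nos.~9 to~14.
\end{case}

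\begin{proof}
We work with the form $\kappa$ from Lemma~\ref{lem:kappa}, scaled to $\kappa(u)=1$. Then
\begin{equation}\label{eq:min}
1<h(x)\le\gamma(u)\le h(s)\qquad\text{for all free } s.
\end{equation}
Fewer than $r$ variables are single. Indeed, only $r=2$ needs an argument. Let $f$ be single. Take $e=y$ if $j\ge1$, and otherwise $e\in V$ on the other side of $p_x$. By~(G), the set $\{x,z,f,e\}$ generates $K$, so $f$ is primitive. Two single variables would thus have the same exponent, contradicting~(H).

\step{Step 1: some member of $S$ is not inner.}
Choose $s\in S$ of least height with respect to $E\setminus\{z\}$, and let $\lambda$ be its minimizer. Then $s$ is free, $\lambda$ is integral and $\lambda(u)<1$. We have $\lambda(x)=0$, since $x$ has height one on $E\setminus\{z\}$. By~\eqref{eq:min}, $\lambda(z)<0$. As $\lambda(z)=\lambda(\mu)-j\lambda(y)$, we get $j\ge1$ and $\lambda(y)>0$.

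There is a relevant triple $\{s,x,e\}$ with $\lambda(e)=0$. The block $E_0$ is not good there, so~(J) gives $e\in V$. Thus $e$ lies on the extremal ray opposite to $y$, and we may take it non-single. By~(J) again, $r=2$. Both $\{s,x,e\}$ and $\{x,y,e\}$ are bases. So we may assume $[y,e]=1$, and we have $\lambda(y)=1$.

We claim $\lambda(\mu)=0$. As $e\in\cone(p_x,p_s)$, the triple $\{s,x,y\}$ is not relevant. Hence $\{s,x,z\}$ or $\{s,z,y\}$ is a vertex. In the first case, (J) gives $j=1$, and the claim follows from $\lambda(z)<0$. In the second case, $p_s\in\cone(v,\bar s)$ holds for all $v\in V$. So $[v,\bar s]=1$ for all non-single $v$. This gives $\bar s=e-y$ and shows that all non-single $v\ne y$ have degree $e$. Again $\lambda(\mu)=0$, and applying $\lambda$ to $\bar s$ yields $\kappa(s)j=2$.

So both blocks in $V$ lie on the ray of $e$. For non-single $v\in V$ after $x$, the vertex $\{s,x,v\}$ shows that $v$ has a linear partner. Hence the two monomials are quadratic in variables of degree $e$, and $\nu=2e-jy$. A variable $v\ne y$ before $x$ would give a vertex $\{x,z,v\}$ of determinant $[v,\nu]\ge3$. Thus $V$ consists of $y$ and the two blocks.

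Now apply Construction~\ref{con:layer} to $\lambda$. Its kernel contains $x$, the two blocks and possibly free variables $s'\in S$. The variables with $\lambda>0$ are $y$ and free members of $S$. By the choice of $s$, they are all inner for $\lambda$, and $y$ lies between $x$ and $e$. No $s'$ lies between two of them, since this would give a vertex without good block. Neither does $x$: there would be a free $s''$ between $x$ and some $s'$, and $\{s'',s',x\}$ has no good block.

For $j=1$, Lemma~\ref{lem:blowup} now applies to $\lambda$, with the roles of $x$ and $y$ exchanged. For $j=2$, the preceding analysis applies to every free variable with $\lambda>0$ and shows that its degree is $x+y-e$. For $s'$, the triple $\{s,x,s'\}$ has no good block and so is not relevant. Hence $\{s,s',e\}$ is a vertex, and $\{x,y,s'\}$ is not relevant. As $\{x,z,s'\}$ has no good block, $\{s',z,y\}$ is a vertex as well. These two vertices give $s'=x-e$. We arrive at No.~9, with $y,z,x,e,s$ of types $T_0,A_2,C,T_1,B$.

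\smallskip
From now on all of $S$ is inner, and we split $V$ accordingly. By Lemma~\ref{lem:blowup}, we may assume that $V^0$ contains a non-single variable.

\step{Step 2: $j\ge1$.}
For non-single $c\in V^0$ there is a vertex $\{s,x,c\}$. So $r=2$, and $c$ has a linear partner. By (V), (J) and (G), Lemma~\ref{lem:plane} applies, with $y$ regarded as free. Since $y$ is alone on an extremal ray, (F) is impossible, and we may assume $y=(0,1)$. In~(P), the vertices $\{s,a,y\}$ show that every $a\in V^-$ has a linear partner. As $V^0$ is covered by blocks as well, both monomials have type $AC$.

Let $c$ be a variable on the ray next to $y$. Then $\delta(\nu)$ equals $1+j$ in~(P) and $2+j$ in~(N). So $\{x,z,c\}$ is not a vertex, which means $c<x$. Some free $s\in S$ is before $c$, and~\eqref{eq:det} gives $\delta(\bar s)=\delta(\nu)-1$.

Suppose $\bar u<\bar s$. Then $\{x,s,z\}$ is a vertex, so $j=1$ and $[\nu,\bar s]=1$. In~(P) this fails, as $\nu=(2,0)$. In~(N), together with~\eqref{eq:bar} it gives $\bar s=(1,1)$, contradicting $\delta(\bar s)=2$. Hence $\bar s<\bar u$. By~\eqref{eq:bar}, $\delta(\bar s)=1$. So we are in~(P), with $j=1$ and $\bar s=a$. For a free $s'\in S$ after $c$ we get $\delta(\bar s')=2$ and, as before, $\bar s'<\bar u$. So $\bar s'=a_2$. This is No.~13.

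\step{Step 3: $j=0$ and $r\ge3$.}
The vertices $\{s,x,c\}$ show that $r=3$ and that each non-single $c\in V^0$ has a linear partner. By~(J), no such $c$ lies between two free members of $S$. So we may assume that these are before $x$, and Lemma~\ref{lem:plane} applies. At each vertex $\{s,e,e'\}$, two blocks in $V$ are good. This excludes~(F), and it excludes free variables in~(N).

It excludes~(P) as well. There, all non-single variables in $V^-\cup V^0$ have linear partners. So do those in $V^+$, because a monomial $a^lb$ cannot have the degree of a block meeting $V^0$. Thus all monomials are quadratic, and having equal degrees, they cannot involve all three parts.

So we have~(N) without free variables, and $V^0$ consists of the variables of degree $c=(1,1)$. From $\delta(\bar s)=-1$ and~\eqref{eq:bar} we obtain $\bar s=(0,1)$. This is No.~14.

\step{Step 4: $j=0$ and $r=2$.}
Every pair $e<x<e'$ is a basis. This follows from~(V) or, if the pair includes a block, from~(G) for $\{x,z,e,e'\}$. After reflection, some free $s\in S$ and some non-single $c$ satisfy $s<c<x$. Choose $s$ as far in front as possible. Then $V^+$ consists of the variables after $x$, all of degree $b=(0,1)$, and the others have first coordinate one. Moreover, $\delta(\bar s)=\delta(\mu)-1$.

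Suppose first that there is a monomial $a^ic^{i'}$ with $a=(1,0)\in V^-$ and $c=(1,n)\in V^0$, where $n\ge2$. If $\bar u<\bar s$, then~\eqref{eq:bar} gives $\bar s=(i,1)$. But $[(i,1),\mu]\ge0$ and $\mu<\bar u$, a contradiction. So $\bar s<\bar u$, and~\eqref{eq:bar} gives $i=1$, $n=2$, $\bar s=(1,1)$. All other non-single variables before $x$ have degree $(1,1)$ by~\eqref{eq:det}, and they lie in $V^-$. Since $\delta(\mu)=2$, only the block of $a$ can be good at $\{s,a,b\}$. So $i'=1$, and the remaining monomial is $Q(A)$. By~(J), there are no free variables of degree $(1,1)$. A free $s'\in S$ after $c$ has $\delta(\bar s')=2$, so $\bar s'=a_2$. This is No.~12.

Otherwise, the non-single variables of $V^-$ and $V^0$ have degrees $a=(1,0)$ and $c=(1,1)$. A single variable of degree $(1,n)$ with $n\ge2$ would force the other monomial in $V$ to have degree at least two in $V^+$, violating~(J) at $\{s,a,c\}$. So the situation is standard. Write $\mu=(m+k,m)$. For free $s,s'\in S$ with $s<c<s'$ we have $\delta(\bar s)=k-1$ and $\delta(\bar s')=k$. By~\eqref{eq:bar},
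\begin{align*}
&\bar u<\bar s=(k,1) &&\text{or}\qquad \bar s=a<\bar u,\ k=2,\\
&\bar s'=(1,1-k)<\bar u &&\text{or}\qquad \bar u<\bar s'=b,\ k=-1.
\end{align*}
If the two alternatives on the left occur together, the vertex $\{s',s,z\}$ gives $k\in\{0,1\}$.

Unless $k\ge2$ and some $\bar s$ equals $(k,1)$, we obtain No.~10. Here $p_x$ may lie between $\mu$ and $b$, with $c<\mu$. Passing to the listed class then crosses only $\cone(x,z)$, at a point lying on no wall.

Finally, let $k\ge2$ and $\bar s=(k,1)$. Write $p_x=(\alpha,\beta)$, so $0<\alpha<\beta$. The condition $\bar u<\bar s$ reads $k(\beta+m)<\alpha+m+k$, and so $m\le1$. For $m=1$ we obtain No.~11. For $m=0$, the variable $b$ is free. The form vanishing on $x,z,a$ with value one on $b$ is non-negative on $E$, so $h(b)\le\beta$. On the other hand, $u=(1+\alpha/k)x+(\alpha/k)z+\beta b$ shows $h(x)\ge1+\alpha/k>\beta$. This contradicts~\eqref{eq:min}.
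\end{proof}

In the remaining cases, no linear top is tight. We apply Construction~\ref{con:layer} to $\gamma$, so all linear tops are inner.

\begin{case}
We have $d=0$. This leads to~{\rm(a)}, {\rm(b)} and Nos.~II, 1, 2.
\end{case}

\begin{proof}
All tops are free, and we split $V$ by means of them. Suppose that $V^0$ contains only single variables, and fewer than $r$. Then all $p_s$ lie in one chamber of the GIT fan of the subring generated by $V$. So $X$ is a projectivized sum of line bundles over the corresponding quotient $Y$. By Remark~\ref{rem:facts}~(i), there are at least two tops, and the subring is the Cox ring of $Y$. This is~(a).

Next suppose that $V^0$ consists of $r$ single variables. Then $r=2$, with monomials $f^l$, $g^m$, and we have $f=mv$, $g=lv$ for some $v\in W$. By~(G), $[a,v]=[v,b]=1$ for all $a\in V^-$, $b\in V^+$. So the third monomial has the same degree $n$ in $V^-$ as in $V^+$. If it involves at least three variables, then~(V) and~(J) at its pairs $(a,b)$ give $a+b=v$ and $n=2$. This contradicts $\mu=lmv$. If it is $a^nb^n$, then $n[a,b]=lm$. By~(G), $[a,b]$ is prime to $l$ and $m$. So $n=lm$, contradicting~(H).

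Thus $V^0$ contains a non-single $c$. The vertices $\{s,s',c\}$ show that $r=2$ and that Lemma~\ref{lem:plane} applies. In~(P), the variety is ambiently smooth.

In~(F), no top lies between $c'$ and $c$, as $[c',c]=2$. By~\eqref{eq:det}, the tops have two degrees $s,s'$ with $p_{s'}=p_s+b$. Write $p_s=(\alpha,\beta)$. Then $\beta<\alpha$ and $\beta+1>3\alpha$, so $\alpha<1$. The form vanishing on $s,s',b$ with value one on $c$ is $\gamma_c$, because $\{c,s',b\}$ is relevant. So $c$ is not tight and $h(c)=\alpha<1$, contradicting the choice of $\gamma$.

In~(N), the rays through $(1,0),(1,1),(1,2),(0,1)$ bound three open cones $\Omega_1,\Omega_2,\Omega_3$. Let $s_i$ denote a top with $p_{s_i}\in\Omega_i$. If $s_1$ and $s_3$ occur, then~\eqref{eq:det} gives $s_3=s_1-(0,1)$ and, if $s_2$ occurs, $s_2=s_1-(1,2)$. This is No.~2. If only $s_2,s_3$ occur, we have No.~1. If only $s_1,s_2$ occur, the monomials are $AA_{-1},Q(C),Q(C)$, the free variables have types $T_0,T_1,B$, and we may take $u=(2,1,N)$. Then the first coordinate minus the second is a contraction form to which Lemma~\ref{lem:blowup} applies.
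\end{proof}

\begin{case}
We have $d=1$. This leads to~{\rm(b)} and Nos.~I, II, 3, 4, 5, 13.
\end{case}

\begin{proof}
Here $M_i=x_iN_i$ with a top $x_i$ and a monomial $N_i\ne1$ in $V$ of degree $m_i$. All tops are inner, and $p_{x_i}=q+m_i$ with $q:=u-\mu$. We split $V$ by means of the tops. If $c\in V$ has a partner, we call it $x_c$. At most two of the $N_i$ are supported on a given pair. So all pairs from $V^-\times V^+$ are bases. If $V^0$ is empty, then $X$ is ambiently smooth. Let $V^0\ne\emptyset$.

\step{Step 1: $x_c$ is the only top before some $c\in V^0$, and $V^0=\{c\}$ or $[a,c]\ge2$ for some $a\in V^-$.}
At least two non-free tops are after $c$, so $[c,b]=1$ for all $b\in V^+$. Hence we may write $a=(1,0)$, $c=(1,k)$ and $b=(0,1)$ for all $b\in V^+$. If $V^0=\{c\}$, add multiples of $b$ to $u$ until $x_c$ is after $c$. This meets no wall, and $X$ is ambiently smooth.

Otherwise $k\ge2$. Let $c'\in V^0\setminus\{c\}$. The vertex $\{x_c,a,c'\}$ gives $[a,c']=1$, so $c'<c$. As $q<c'$, the variable $c'$ has no partner. Hence $[c',b]=1$. So $c'=(1,1)$, and all of $V^-$ has degree $a$. Let $l$ be the exponent of $c$. For the other blocks, \eqref{eq:det} gives $[m_i,c']=-1-l(k-1)$. So these $N_i$ have degree at least two in $V^+$. Condition~(J) at $\{x_c,a,c'\}$ now yields $l=1$ and $r=2$, say $x_c=x_0$.

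Let $b_2\in V^+$ occur in $N_2$. At the vertices $\{x_1,a,b_2\}$ and $\{x_1,c',b_2\}$, only $E_2$ can be good. So $N_2=b_2^k$, and likewise $N_1=b_1^k$. Thus $x_2=x_1=x_0+a$. Writing $p_{x_1}=(\alpha,\beta)$, we have $k\alpha<\beta<\alpha+1$. A free top has degree $x_1+nc'$ by~\eqref{eq:det}, and lying between $c$ and $b$ forces $n=0$. Consider the form vanishing on $x_1,b$ with value one on $a$. It is a contraction form for $M_0=cx_0$, and Lemma~\ref{lem:blowup} applies.

\step{Step 2: $k:=[a,c]\ge2$ for some $a\in V^-$, $c\in V^0$, and Step~1 does not apply.}
The tops before $c$ are non-free, with $N_i$ supported on $\{a,c\}$. So one of them, say $x_0$, has $N_0=a^lc^n$ with $l\ge1$. Every $x_i\ne x_0,x_c$ is after $c$ and satisfies
\begin{equation}\label{eq:lk}
[m_i,c]=lk-1>0.
\end{equation}
So $q$ is after $c$, and $x_0$ is the only top before $c$. If $x_c$ exists, then $\{x_0,a,x_c,c\}$ is relevant and generates a subgroup of index $k$, so $r\ge3$ by~(G).

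By~\eqref{eq:lk}, $N_i$ involves a variable $y_i<c$. At the vertices $\{x_i,c,b\}$ with $b\in V^+$, only $E_i$ and the block of $x_c$ can be good. Hence either $r=2$ and there is no $x_c$, or $r=3$ and $x_c=x_3$. In both cases there are no free tops, and for $i=1,2$ the monomial $N_i$ is $y_i$ times a monomial in $c$ and $b$. All variables up to the ray of $c$ form bases with $V^+$. So we write $a=(1,0)$, $c=(1,k)$, $b=(0,1)$.

We claim $y_i\in V^-$. Let $n=0$. As $x_0$ is not tight, there is an $a'\in V^-\setminus\{a\}$. It forms a basis with every variable of $V^0$. So $a'=(1,k-1)$, and all of $V^0$ has degree $c$. Let $n>0$ and suppose $c'\in V^0\setminus\{c\}$. Then $[a,c']=1$, so $c'=(1,1)$. For an $x_i\ne x_0,x_{c'}$, applying~\eqref{eq:det} to $c$ and $c'$ gives $m_i=m_0+b$. This is impossible, as the first coordinates are $1$ and $l+n$. So $V^0=\{c\}$, and the claim follows in both cases.

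Thus $[y_i,c]=1$, and~\eqref{eq:lk} gives $l=1$, $k=2$ and $N_i=y_ic^{j_i}$.
\begin{itemize}
\item Let $r=3$. Applying~\eqref{eq:lk} to a further variable of $V^0$ shows that there is none. Condition~(J) at $\{x_3,y_1,b\}$ shows that $c$ is linear, and at $\{x_1,a',b\}$ it excludes free $a'\in V^-$. This is No.~5.
\item Let $r=2$ and $n=0$. Condition~(J) at $\{x_i,y_i,b\}$ gives $j_i\le1$. This is No.~4.
\item Let $r=2$ and $n>0$. Condition~(J) at $\{x_0,a',b\}$, for $a'\in V^-$, gives $n=1$ and $V^-=\{a,y_1,y_2\}$. This is No.~13, with $c,a,x_0,y_i,x_i,b$ of types $T_1,Z,B,A,C,S_a$.
\end{itemize}

\step{Step 3: neither step applies, not even after reflection.}
Then the situation is standard. Note that two tops $x_c,x_{c'}$ with $c,c'\in V^0$ lie on the same side of $V^0$. So~\eqref{eq:det} applies to any two tops on different sides, unless $V^0=\{c\}$ and one of them is $x_c$. Hence either $X$ is ambiently smooth, or $V^0=\{c\}$, the tops other than $x_c$ have types $T_0,T_1$, both types occur, and $x_c$ has type $T_k$ with $k\ne0,1$. After reflection, $k\ge2$. For $r=2$ this is No.~3.

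Let $r\ge3$. The $N_i$ not involving $c$ have $\delta(m_i)\ge k-1$, so each involves $V^-$. At $\{x_i,a,b\}$ with $a\notin E_i$, at most one block besides $E_i$ is good. So $E_i$ is good there, and $\delta(m_i)\le1$. Thus all these $x_i$ have type $T_1$, and there is a free top $s$ of type $T_0$. At $\{s,a,b\}$ at most one block is good, contradicting~(J).
\end{proof}

\begin{case}
We have $d\ge2$. This leads to Nos.~I, II and~6 to~9.
\end{case}

\begin{proof}
Let $t$ be a linear top and $e<t<e'$. Then $\{t,e,e'\}$ is a vertex. A block not containing $t$ cannot be good there, since its only top would be linear with $\gamma=d$. So $r=2$, there are no free tops, and $d=2$. Each monomial has the form $tt'N$ or $t^2N$, where the tops have $\gamma=1$ and $N$ is a monomial in $V$. The first form occurs, and for it, $N$ is supported on every pair enclosing $t$ or $t'$. Write $m=\deg(N)$ and $q=u-\mu/2$. The mean of the $p_t$ over the tops of a block is $q+m/2$.

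Call a top \emph{exempt} for a ray if it is single or is the partner of the only variable on that ray. For the rays used below, at most one top is exempt. Indeed, two monomials $f^2$ and $t^2c^n$ with $c$ primitive would have $n$ even, contradicting~(H).

\step{Step 1: a variable lies between the two tops $t<t'$ of a block.}
Then $N=1$, so $q$ and all $p$'s are interior points of $\cone(V)$. The splitting of $V$ by $t,t'$ is standard. Normalize $\delta(t)=0$ and put $D:=\delta(t')\ge1$. A top exempt for $c$ has $\delta=D/2$. Any other top has $\delta=1$ if it is after $c$, and $\delta=D-1$ if it is before $c$. For $D=1$, the variety is ambiently smooth.

Let $D\ge2$. The first kind of non-exempt top forces $\delta(u)<1$, and the second forces $\delta(u)>1$. After reflection, only the first kind occurs. The corresponding blocks have $\delta(m)=D-2$. Condition~(J) at $\{t'',c,b\}$, for a top $t''$ of such a block, gives $\delta(m)\le1$. For $D=2$ we obtain No.~6. For $D=3$ no top is exempt, and the other two monomials are $t_i^2a_ic^{j_i}$ with $a_i\in V^-$. Condition~(J) at $\{t_1,a_2,b\}$ and $\{t_2,a_1,b\}$ gives $j_i=0$. This is No.~7.

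\smallskip
From now on, no variable lies between two tops of a block. Let $M_0=xx'N_0$, with $N_0=1$ if possible. Let $L$ and $R$ be the variables before and after $x$. All pairs from $L\times R$ are bases.

\step{Step 2: $N_0=1$.}
All tops are inner, and we split $V$ by means of them. If $V^0$ is empty, then $X$ is ambiently smooth. Otherwise we may assume that some top is before a variable of $L$. Then $R=V^+$ has constant degree $b=(0,1)$, and $L$ has first coordinate one. Let $t$ be a top before all of $V^0$. Since $q$ is after $L$, the top $t$ is neither single nor a partner of any $c\in V^0$. So~\eqref{eq:det} for $t,x$ and $t,x'$ gives $[m,c]=2$ for the block of $t$ and all $c\in V^0$. As $m\ne-2b$, the set $V^0$ lies on one ray. The tops before it have type $T_0$. Those after it have type $T_1$, including the exempt ones.

If all pairs from $V^-\times V^0$ are bases, then $X$ is ambiently smooth. Otherwise there is just one top $t$ before $V^0$, with monomial $t^2ac^n$ and $[a,c]=2$. The other variables of $V^-$ have type $A$. For $n=0$ this is No.~8. For $n>0$, condition~(V) gives $V^0=\{c\}$, and~(J) at $\{t,a',b\}$, for $a'\in V^-$, gives $n=1$ and $V^-=\{a\}$. This is No.~9.

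\step{Step 3: $N_0\ne1$.}
If $N_0$ involved both $L$ and $R$, it would involve all of $V$. The other two monomials would then be squares, contradicting~(H). So we may assume $R=\{b\}$ and $N_0=b^j$. All $p_t$ are before $b$, so~\eqref{eq:det} holds for all tops. If a top $t$ is before $e\in L$ and is neither single nor the partner of $e$, then comparing it with $x$ and $x'$ gives
\begin{equation}\label{eq:j}
[p_t,e]=[p_x,e]+1=[p_{x'},e]+1,\qquad [m,e]=2-j.
\end{equation}
Let $c$ lie on the last ray of $L$, so that $[m,c]\ge0$ for both other blocks. Since $E\setminus\{b\}$ is relevant, some top is before $c$. If it is exempt, then $q<c$, and all tops of both other blocks are before $c$. So in any case~\eqref{eq:j} holds for $e=c$ and some non-exempt top. Hence $j\le2$ and $[q,c]=[p_x,c]+j/2$. Non-exempt tops of the other blocks cannot be after $c$, as they would have $[p_t,c]=[p_x,c]<[q,c]$. An exempt top forces $j=2$. So both other blocks have $[m,c]=2-j$, and all their tops have $[p_t,c]=[p_x,c]+1$.

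Let $j=1$. Each of the two monomials involves exactly one variable $a_i<c$, and $[a_i,c]=1$. By~\eqref{eq:j}, their tops are after $a_1$ and $a_2$. Hence every variable before $c$ forms a basis with $c$, and $X$ is ambiently smooth.

Let $j=2$. Both other monomials $N$ are supported on the ray of $c$, and hence belong to blocks $t^2N$. If $L$ lies on this ray, all relevant triples are bases. Otherwise take $a\in L$ before $c$ and a block with $N\ne1$. By~\eqref{eq:j}, its top is after $a$, and~(J) at $\{t,a,b\}$ shows that $N$ is a variable. Then $m\notin2W$, so the third block is not single and has the same form. Every pair $(a,c)$ is thus part of a vertex, and $X$ is ambiently smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The four cases show that every $X$ occurs in the list. The converse is clear for~(a) and~(b).

Take data from the table. By~(H) and~\cite[Thm.~1.1]{HaHe}, the ring is factorial. The degrees span a pointed cone. The relevant triples are read off from Construction~\ref{con:layer} and Remark~\ref{rem:ztriples}; for No.~9 with variables $s'$ of degree $c-t$, the additional ones are $s'T_0T_1$, $s'BT_1$ and $s'A_2T_0$. Each variable is omitted by a relevant triple that is a basis. So the data are the Cox ring and an ample class of a rational non-toric projective variety of Picard number three with a torus action of complexity one; see~\cite[Constr.~2.7]{FHN}.

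Since~(J) is assumed, it remains to verify~(V) and~(G). For this we check that a relevant triple which is not a basis contains a block, and generates $K$ together with any $r-1$ further blocks. In Nos.~I and~II there are no such triples. In the other families, they are among the following.
\begin{itemize}
\item $T_0A_2C$ in Nos.~1, 4, 5, 8, 9, and $T_0T_kC$ with $k\ge2$ in Nos.~3, 5, 6, 7, and $S_aA_2C$ in No.~12. Each generates a subgroup defined by a congruence on the second coordinate. Any $r-1$ further blocks contain a variable with second coordinate one.
\item Triples containing $AA_{-1}$ in Nos.~2, 14, and triples containing $T_1Z$ in No.~14. These generate $K$ together with a variable of type $C$.
\item Triples $T_1Ze$ in Nos.~10 to~13, where $e$, or $\bar e$ if $e$ has type $S_w$, is separated from $\nu$ by $\bar u$. If the triple is not a basis, then each further block contains a variable forming a basis of $W$ with $e$, respectively $\bar e$.
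\end{itemize}
By Proposition~\ref{prop:crit}, the variety is smooth.
\end{proof}

\end{document}
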